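\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, citecolor = blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Singular stochastic integrals by a change of time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Lorist and Veraar on $L^p$-extrapolation for singular stochastic integral operators whose operator-valued kernel satisfies a H\"ormander condition. A deterministic change of time flattens the integrand and gives the weak $L^2$-endpoint. One good-$\lambda$ inequality then covers all exponents in $(2,\infty)$. The argument uses no interpolation, maximal functions or $\mathrm{BMO}$, and it needs no type $2$ assumption on the domain space. As a consequence, this assumption can also be dropped from the sharp weighted bounds under a Dini condition.
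\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Optimal regularity for parabolic stochastic partial differential equations, as in \cite{Kr99,NVW12}, comes down to $L^p$-estimates for operators
\begin{equation*}
  S_KG(s):=\int_0^\infty K(s,t)G(t)\dd W_H(t),\qquad s\in\R_+.
\end{equation*}
Here $W_H$ is a cylindrical Brownian motion on a Hilbert space $H$, the process $G$ is adapted, and $K$ takes values in $\mc L(X,Y)$ for Banach spaces $X$ and $Y$. In the model case $K$ comes from an analytic semigroup and blows up like $|s-t|^{-1/2}$ on the diagonal. Often one exponent $p$ is easier than the others, and one would like to deduce the remaining estimates from it.

\subsection{Deterministic singular integrals}
For ordinary integral operators this is what Calder\'on--Zygmund theory does \cite{CZ52,Ho60,BCP62}. The classical argument replaces a function by its mean on each cube of a stopping family, and uses that the error has integral zero. Other replacements are possible. One can smooth the function at the scale of the cube \cite{Fe70,DM99}, or trade it for a multiple of an indicator function \cite{NTV98,St19,GS19}.

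\subsection{Singular stochastic integrals}
In a stochastic integral an error with integral zero is of no help. Indeed, for scalar $K$ and deterministic scalar $f$ the law of $S_Kf(s)$ only depends on $|f|$. Lorist and Veraar showed that extrapolation holds nevertheless. The following is their main result \cite[Theorem 1.1]{LV21}, except that they also assume $X$ to have type $2$. The meaning of $L^p$-boundedness and of the norm $\|S_K\|_p$ is recalled in Definition \ref{def:bounded}.

\begin{theorem}[Extrapolation under a H\"ormander condition]\label{thm:main}
Let $X$ be any Banach space, $Y$ a UMD space of type $2$, and $K\colon\R_+\times\R_+\to\mc L(X,Y)$ a strongly measurable kernel. Suppose there is a $C_K>0$ such that all balls $B$ of $\R_+$ satisfy
\begin{align*}
  \int_{\R_+\setminus B}\|K(s,t)-K(s',t)\|^2\dd t&\le C_K^2,&& s,s'\in\tfrac12B,\\
  \int_{\R_+\setminus B}\|K(s,t)-K(s,t')\|^2\dd s&\le C_K^2,&& t,t'\in\tfrac12B.
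\end{align*}
If $S_K$ is $L^p$-bounded for one $p\in[2,\infty)$, then it is $L^q$-bounded for every $q\in(2,\infty)$, and $\|S_K\|_q\lesssim_{q,Y}\|S_K\|_p+C_K$.
\end{theorem}

The only earlier proof we know of is the one in \cite{LV21}; for recent uses of that paper see \cite{EV25,LNVW26}. After reductions to deterministic integrands and to $H=\R$, it treats two ranges separately. For $q<p$ the bad part of a Calder\'on--Zygmund decomposition is spread out in an additional variable, in the spirit of \cite{DM99}. The result is controlled by a duality argument with the maximal operator and a $\gamma$-Fubini theorem for Lorentz spaces, and this is where the type of $X$ enters. For $q>p$ one proves an $L^\infty$--$\mathrm{BMO}$ estimate and applies the Fefferman--Stein theorem. Both ranges require Marcinkiewicz interpolation.

Our proof has two steps. Both concern the function
\[
  Nf(s)=\|S_Kf(s)\|_{L^2(\Omega;Y)}
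\]
for deterministic $f$.
\begin{enumerate}[(i)]
\item We do not decompose $f$, but reparametrize it. Let $\phi$ be a change of time that preserves each stopping interval and runs fast where $f$ is large. Then $f=\sqrt{\phi'}\,g\circ\phi$ with $g$ bounded, and by Brownian scaling $S_Kg(s)$ has the law of
\[
  \int_0^\infty K(s,\phi(t))f(t)\dd W_H(t).
\]
Replacing $K(s,\phi(t))$ by $K(s,t)$ costs exactly what the H\"ormander condition controls. This gives a weak $L^2$-estimate.
\item Restricting $f$ to a subset can only decrease $Nf$. Hence one point of an interval at which $Nf$ is small controls the far part of a bounded integrand on the whole interval. This gives a good-$\lambda$ inequality, whose integration yields all $q\in(2,\infty)$ at once.
\end{enumerate}

Changing time in a Wiener integral is classical. What we believe to be new is its use in place of the Calder\'on--Zygmund decomposition. Its closest relatives are the spreading argument of \cite{LV21} and the replacement arguments mentioned above. The second step adapts the stopping argument of John and Nirenberg \cite{JN61} and the good-$\lambda$ method of \cite{BG70,CF74}; related level set estimates occur in \cite{CP98,AM07}. The monotonicity of $N$ was used in \cite{LV21} to study truncations, and the reduction to deterministic integrands is also taken from there.

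No result of \cite{LV21} is used below. Theorem \ref{thm:main} relies only on Lebesgue's differentiation theorem, the ideal property of $\gamma$-radonifying operators, and the It\^o isometry and isomorphism. We do not discuss the $\mathrm{BMO}$-endpoint or the versions on other underlying spaces, which can be found in \cite{LV21}.

\subsection{Weighted boundedness}
Lorist and Veraar also obtained a stochastic counterpart \cite[Theorem 1.2]{LV21} of the $A_2$-theorem of \cite{Hy12}. Our weak $L^2$-estimate removes the assumption on $X$ from that result as well.

\begin{theorem}[Weighted bounds under a Dini condition]\label{thm:weights}
Let $X$ be any Banach space, $Y$ a UMD space of type $2$, and $K\colon\R_+\times\R_+\to\mc L(X,Y)$ a strongly measurable kernel. Let $\omega\colon[0,1]\to[0,\infty)$ be nondecreasing with $C_\omega^2:=\int_0^1\omega(u)^2\frac{\mathrm du}{u}<\infty$, and suppose that for $s\neq t$
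\begin{align*}
  \|K(s,t)-K(s',t)\|&\le\omega\Bigl(\frac{|s-s'|}{|s-t|}\Bigr)|s-t|^{-1/2},&&|s-s'|\le\tfrac12|s-t|,\\
  \|K(s,t)-K(s,t')\|&\le\omega\Bigl(\frac{|t-t'|}{|s-t|}\Bigr)|s-t|^{-1/2},&&|t-t'|\le\tfrac12|s-t|.
\end{align*}
If $S_K$ is $L^p$-bounded for one $p\in[2,\infty)$, then it is $L^q(w)$-bounded whenever $q\in(2,\infty)$ and $w\in A_{q/2}(\R_+)$, and
\[
  \|S_K\|_{q,w}\lesssim_{q,Y}\bigl(\|S_K\|_p+C_\omega\bigr)\,[w]_{A_{q/2}}^{\max\{\frac12,\frac1{q-2}\}}.
\]
\end{theorem}

The exponent is shown to be optimal in \cite{LV21}. Apart from the weak $L^2$-estimate, we claim no new method here. The sparse domination follows \cite{La17,Le16,LO20,Lo21}, with shortcuts due to the monotonicity of $N$, and the weighted estimate follows \cite{CMP12,Mo12}.

The material is arranged as follows:
\begin{itemize}
\item Section \ref{sec:prelim} collects what we need about $\gamma$-norms and dyadic intervals.
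\item Section \ref{sec:SIO} reduces estimates for $S_K$ to estimates for $N$.
\item Section \ref{sec:extra} carries out the two steps above and proves Theorem \ref{thm:main}.
\item Section \ref{sec:sparse}, which is not needed for Theorem \ref{thm:main}, proves Theorem \ref{thm:weights}.
\end{itemize}

\subsection*{Notation}
All vector spaces are regarded as real, $\R_+=(0,\infty)$, and $|E|$ is the Lebesgue measure of $E$. Balls are those of the metric space $\R_+$, so $B=\{t\in\R_+:|t-c|<r\}$ with $c\in\R_+$, and $\frac12B$ has centre $c$ and radius $r/2$. For a bounded interval $I$ we let $3I$ be the ball around its midpoint with radius $\frac32|I|$, so that $|3I|\le3|I|$. If $f$ is vector-valued, then $|f|$ is its pointwise norm and $\|f\|_p$ its $L^p(\R_+)$-norm. Strong measurability of $K$ means that of $K(\cdot,\cdot)x$ for each $x\in X$. Should an operator norm fail to be measurable, its integral is read as an upper integral. Subscripts of $\lesssim$ list what the implicit constant may depend on.

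\section{Preliminaries}\label{sec:prelim}

\subsection{\texorpdfstring{$\gamma$}{gamma}-radonifying operators}
Our references are \cite[Chapter 9]{HNVW17} and \cite{NVW15}. The space $\gamma(H,Y)$ is the completion of the finite rank operators in the norm
\[
  \Bigl\|\sum_kh_k\otimes y_k\Bigr\|_{\gamma(H,Y)}^2=\E\Bigl\|\sum_k\gamma_ky_k\Bigr\|^2,
\]
with $(h_k)$ orthonormal and $(\gamma_k)$ independent standard Gaussians. It has the \emph{ideal property}: composing on either side with a bounded operator multiplies the norm by at most the norm of that operator.

Put $\ms H=L^2(\R_+;H)$ and $\Gamma=\gamma(\ms H,Y)$. A strongly measurable function $\Phi\colon\R_+\to\gamma(H,Y)$ \emph{represents} $R\in\Gamma$ if $R^*y^*=\Phi(\cdot)^*y^*$ a.e.\ for each $y^*\in Y^*$. In that case we set $\|\Phi\|_\gamma=\|R\|_\Gamma$, and for all other functions we set $\|\Phi\|_\gamma=\infty$. By the \emph{It\^o isometry} \cite[Proposition 5.1]{NVW15}, the Wiener integral maps $\Gamma$ isometrically into $L^2(\Omega;Y)$:
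\begin{equation}\label{eq:isometry}
  \|\Phi\|_\gamma=\Bigl\|\int_0^\infty\Phi\dd W_H\Bigr\|_{L^2(\Omega;Y)}\qquad\text{if }\|\Phi\|_\gamma<\infty.
\end{equation}
Recall that $Y$ has \emph{type $2$} with constant $\tau$ if $\E\|\sum_k\xi_k\|^2\le\tau^2\sum_k\E\|\xi_k\|^2$ for all finite families of independent symmetric $\xi_k\in L^2(\Omega;Y)$.

The following properties are well known.

\begin{lemma}\label{lem:gamma}
The quantity $\|\cdot\|_\gamma$ is subadditive. Moreover, for strongly measurable $\Phi,\Phi_1,\dots,\Phi_n\colon\R_+\to\gamma(H,Y)$ the following hold:
\begin{enumerate}[(i)]
\item\label{it:mono} $\|\ind_E\Phi\|_\gamma\le\|\Phi\|_\gamma$ for measurable $E\subseteq\R_+$.
\item\label{it:time} $\|\sqrt{\phi'}\,\Phi\circ\phi\|_\gamma\le\|\Phi\|_\gamma$ for increasing bi-Lipschitz bijections $\phi$ of $\R_+$.
\item\label{it:type} If $Y$ has type $2$, then $\|\sum_k\Phi_k\|_\gamma^2\le\tau^2\sum_k\|\Phi_k\|_\gamma^2$ for disjointly supported $\Phi_k$, and $\|\Phi\|_\gamma\le\tau\|\Phi\|_2$.
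\end{enumerate}
\end{lemma}

\begin{proof}
Subadditivity is clear. The maps $Uh=\ind_Eh$ and $Uh=\sqrt{\phi'}\,h\circ\phi$ are contractions on $\ms H$. If $\Phi$ represents $R$, then the functions in \ref{it:mono} and \ref{it:time} represent $RU^*$, and the ideal property applies. Wiener integrals of disjointly supported functions are independent and symmetric, which gives the first claim in \ref{it:type}. The second claim follows from it for step functions, since $\|\ind_Ez\|_\gamma=|E|^{1/2}\|z\|$ for $z\in\gamma(H,Y)$, and then in general by density.
\end{proof}

\subsection{Dyadic intervals}
These are the intervals $(k2^n,(k+1)2^n]$ with integers $k\ge0$ and $n$. We will use the stopping lemma of \cite{CZ52}.

\begin{lemma}\label{lem:stop}
For $0\le h\in L^1(\R_+)$ and $\lambda>0$ there are disjoint dyadic intervals $I_j$ such that $h\le\lambda$ a.e.\ outside their union and
\[
  \lambda<\frac1{|I_j|}\int_{I_j}h\le2\lambda.
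\]
In particular $\sum_j|I_j|\le\lambda^{-1}\|h\|_1$.
\end{lemma}

\begin{proof}
Take the maximal dyadic intervals on which the mean of $h$ exceeds $\lambda$. The mean over the parent of such an interval is at most $\lambda$, which gives the upper bound. Outside the union apply Lebesgue's differentiation theorem.
\end{proof}

\section{Stochastic integral operators}\label{sec:SIO}

Let $W_H$ be a cylindrical Brownian motion with respect to a filtration $(\ms F_t)_{t\ge0}$. A process is \emph{elementary} if it is a finite sum of terms $\ind_F\ind_{(a,b]}\,h\otimes x$ with $0\le a<b<\infty$, $F\in\ms F_a$, $h\in H$ and $x$ a vector of the Banach space in question. A subscript $\ms F$ on a space of processes indicates the closure of the elementary ones. We quote the next result from \cite{NVW07}; see also \cite[Theorem 5.5]{NVW15}. It is the only place where the UMD property is needed.

\begin{theorem}[It\^o isomorphism]\label{thm:ito}
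If $Y$ is a UMD space and $q\in(1,\infty)$, then the stochastic integral of elementary processes extends to an isomorphic embedding of $L^q_{\ms F}(\Omega;\Gamma)$ into $L^q(\Omega;Y)$, with constants depending only on $q$ and $Y$.
\end{theorem}

By a weight we mean a positive function on $\R_+$ that is integrable over bounded intervals. The following notion of boundedness is that of \cite{LV21}.

\begin{definition}\label{def:bounded}
Let $Y$ be a UMD space, $q\in[2,\infty)$ and $w$ a weight. We call $S_K$ \emph{$L^q(w)$-bounded} if
\begin{itemize}
\item for each $G\in L^q_{\ms F}(\Omega\times\R_+,w;\gamma(H,X))$ and a.e.\ $s$, the process $K(s,\cdot)G(\cdot)$ almost surely represents an element of $L^q_{\ms F}(\Omega;\Gamma)$, and
\item the resulting operator $S_K$ maps this space of processes $G$ boundedly into $L^q(\Omega\times\R_+,w;Y)$.
\end{itemize}
Its norm is denoted by $\|S_K\|_{q,w}$. If $w=1$, we drop $w$ from the notation.
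\end{definition}

Let $\mc B$ consist of the bounded, strongly measurable $f\colon\R_+\to\gamma(H,X)$ with bounded support. For $f\in\mc B$ the function $(s,t)\mapsto K(s,t)f(t)$ is strongly measurable with values in $\gamma(H,Y)$. We define the \emph{square function}
\[
  Nf(s):=\|K(s,\cdot)f(\cdot)\|_\gamma,\qquad s\in\R_+.
\]
It is subadditive in $f$.

\begin{proposition}[Reduction to the square function]\label{prop:reduce}
Let $Y$ be a UMD space and let $S_K$ be $L^p$-bounded for some $p\in[2,\infty)$.
\begin{enumerate}[(i)]
\item\label{it:down} For $f\in\mc B$ the function $Nf$ is measurable and $\|Nf\|_p\le\|S_K\|_p\|f\|_p$.
\item\label{it:up} Let $q\in(2,\infty)$ and let $w$ be a weight. If $\|Nf\|_{L^q(w)}\le A\|f\|_{L^q(w)}$ for all $f\in\mc B$, then $S_K$ is $L^q(w)$-bounded and $\|S_K\|_{q,w}\lesssim_{q,Y}A$.
\end{enumerate}
\end{proposition}

\begin{proof}
For \ref{it:down}, view $f$ as a deterministic process. By \eqref{eq:isometry}, for a.e.\ $s$,
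\[
  Nf(s)=\|S_Kf(s)\|_{L^2(\Omega;Y)}\le\|S_Kf(s)\|_{L^p(\Omega;Y)}.
\]
The isometry also shows that $s\mapsto K(s,\cdot)f(\cdot)$ is strongly measurable as a $\Gamma$-valued function.

For \ref{it:up}, let $G$ be elementary and put $TG(s)=K(s,\cdot)G(\cdot)$. For a.e.\ $s$ this is a finite sum of terms $\ind_F\Phi$, where $F\in\ms F_a$ and $\Phi$ is deterministic, vanishes on $(0,a]$ and has $\|\Phi\|_\gamma<\infty$. Such a $\Phi$ is a limit in $\Gamma$ of finite rank step functions vanishing on $(0,a]$, so $TG(s)\in L^q_{\ms F}(\Omega;\Gamma)$. The paths of $G$ lie in $\mc B$, and Fubini's theorem gives
\[
  \int_0^\infty\E\|TG(s)\|_\Gamma^q\,w(s)\dd s=\E\|NG\|_{L^q(w)}^q\le A^q\,\E\|G\|_{L^q(w)}^q.
\]
Thus $T$ extends to an operator of norm at most $A$ from $L^q_{\ms F}(\Omega\times\R_+,w;\gamma(H,X))$ to $L^q(\R_+,w;L^q_{\ms F}(\Omega;\Gamma))$.

For general $G$, choose elementary $G_n$ with $G_n\to G$ and $TG_n\to TG$ a.e.\ on $\Omega\times\R_+$. For a.e.\ $s$, almost surely and for all $y^*\in Y^*$, the functions $(K(s,\cdot)G_n(\cdot))^*y^*$ converge to $TG(s)^*y^*$ in $\ms H$ and to $(K(s,\cdot)G(\cdot))^*y^*$ a.e. Hence $K(s,\cdot)G(\cdot)$ represents $TG(s)$, and Theorem \ref{thm:ito} finishes the proof.
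\end{proof}

\section{Extrapolation for the square function}\label{sec:extra}

In this section $Y$ has type $2$ with constant $\tau$. We work with normalized hypotheses. For all dyadic intervals $I$ we assume
\begin{align}
  \tau^2\int_{\R_+\setminus3I}\|K(s,t)-K(s',t)\|^2\dd t&\le1,&& s,s'\in I,\tag{H1}\label{H1}\\
  \tau^2\int_{\R_+\setminus3I}\|K(s,t)-K(s,t')\|^2\dd s&\le1,&& t,t'\in I.\tag{H2}\label{H2}
\end{align}
We also assume that $Nf$ is measurable for $f\in\mc B$ and that, for some $p\in[2,\infty)$,
\begin{equation}
  |\{Nf>\lambda\}|\le\lambda^{-p}\|f\|_p^p,\qquad f\in\mc B,\ \lambda>0.\tag{P}\label{P}
\end{equation}

\subsection{The weak \texorpdfstring{$L^2$}{L2}-endpoint}
The first step uses \eqref{H2} and \eqref{P}.

\begin{proposition}[Weak $L^2$-estimate]\label{prop:weak}
For $f\in\mc B$ and $\lambda>0$,
\[
  |\{Nf>\lambda\}|\le40\,\lambda^{-2}\|f\|_2^2.
\]
\end{proposition}

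\begin{proof}
Apply Lemma \ref{lem:stop} to $|f|^2$ at level $\lambda^2$, and let $m_j\in(\lambda^2,2\lambda^2]$ be the mean of $|f|^2$ over $I_j$. Define
\[
  \rho:=\begin{cases}\frac12\bigl(1+|f|^2/m_j\bigr)&\text{on }I_j,\\ 1&\text{outside }\bigcup_jI_j,\end{cases}
  \qquad\qquad\phi(t):=\int_0^t\rho.
\]
Since $\rho$ is bounded and at least $\frac12$, the map $\phi$ is an increasing bi-Lipschitz bijection of $\R_+$. The function $\rho-1$ has integral zero over each $I_j$ and vanishes elsewhere. So $\phi$ fixes every point that is not interior to some $I_j$, and $\phi(I_j)=I_j$.

Define $g\in\mc B$ by
\[
  \sqrt{\rho(t)}\,g(\phi(t))=f(t).
\]
We have $|f|^2/\rho\le2m_j\le4\lambda^2$ on $I_j$, and $|f|^2/\rho\le\lambda^2$ a.e.\ elsewhere. Hence $\|g\|_\infty\le2\lambda$, and substitution gives $\|g\|_2=\|f\|_2$. By \eqref{P},
\begin{equation}\label{eq:good}
  |\{Ng>2\lambda\}|\le(2\lambda)^{-p}\|g\|_\infty^{p-2}\|g\|_2^2\le\tfrac14\lambda^{-2}\|f\|_2^2.
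\end{equation}

Lemma \ref{lem:gamma}\ref{it:time}, applied to $\Phi=K(s,\cdot)g(\cdot)$, says that $\|K(s,\phi(\cdot))f(\cdot)\|_\gamma\le Ng(s)$. By Lemma \ref{lem:gamma}\ref{it:type} we therefore have $Nf\le Ng+D$ a.e., where
\[
  D(s)^2:=\tau^2\sum_j\int_{I_j}\bigl\|\bigl(K(s,t)-K(s,\phi(t))\bigr)f(t)\bigr\|^2\dd t.
\]
Let $O=\bigcup_j3I_j$, so that $|O|\le3\lambda^{-2}\|f\|_2^2$. If $t\in I_j$, then also $\phi(t)\in I_j$. Integrating first in $s$ and using \eqref{H2}, we find
\[
  \int_{\R_+\setminus O}D(s)^2\dd s\le\sum_j\int_{I_j}|f(t)|^2\dd t\le\|f\|_2^2.
\]
Together with \eqref{eq:good} and Chebyshev's inequality this yields
\[
  |\{Nf>3\lambda\}|\le|O|+|\{D>\lambda\}\setminus O|+|\{Ng>2\lambda\}|\le\tfrac{17}4\lambda^{-2}\|f\|_2^2.
\]
Now replace $\lambda$ by $\lambda/3$.
\end{proof}

\subsection{Extrapolation for \texorpdfstring{$2<q<\infty$}{2<q<infinity}}
Let $f\in\mc B$ and let $V\subseteq\R_+$ be measurable. Write $K(s,\cdot)$ as $K(s',\cdot)$ plus a difference and use Lemma \ref{lem:gamma}\ref{it:mono} and \ref{it:type}. For a.e.\ $s$ and all $s'$ this gives
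\begin{equation}\label{eq:compare}
  N(\ind_Vf)(s)\le Nf(s')+\tau\Bigl(\int_V\|K(s,t)-K(s',t)\|^2|f(t)|^2\dd t\Bigr)^{1/2}.
\end{equation}
The point is that the first term on the right involves $f$ itself, whatever $V$ is.

\begin{proposition}[Good-$\lambda$ inequality]\label{prop:goodlambda}
For $f\in\mc B$ and $\lambda,\alpha>0$,
\[
  |\{Nf>\lambda+3\alpha\}|\le\frac16\,|\{Nf>\lambda\}|+\frac{40}{\alpha^2}\int_{\{|f|>\alpha/9\}}|f|^2.
\]
\end{proposition}

\begin{proof}
The set $E=\{Nf>\lambda\}$ has finite measure by \eqref{P}. Apply Lemma \ref{lem:stop} to $\ind_E$ at level $\frac14$. The intervals $I_j$ cover $E$ up to a null set, and $\sum_j|I_j|\le4|E|$. Since $|I_j\cap E|\le\frac12|I_j|$, there is a point $s_j\in I_j$ with $Nf(s_j)\le\lambda$.

Put $f_0=\ind_{\{|f|\le\alpha/9\}}f$ and $f_1=f-f_0$, and for each $j$ write
\[
  f=f_1+\ind_{3I_j}f_0+\ind_{\R_+\setminus3I_j}f_0.
\]
By \eqref{eq:compare} with $s'=s_j$ and by \eqref{H1}, the last term satisfies
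\[
  N(\ind_{\R_+\setminus3I_j}f_0)\le\lambda+\alpha\qquad\text{a.e.\ on }I_j.
\]
So at a.e.\ point of $I_j$ where $Nf>\lambda+3\alpha$, we have $Nf_1>\alpha$ or $N(\ind_{3I_j}f_0)>\alpha$. Therefore, by Proposition \ref{prop:weak} and \eqref{P},
\begin{align*}
  |\{Nf>\lambda+3\alpha\}|&\le|\{Nf_1>\alpha\}|+\sum_j|\{N(\ind_{3I_j}f_0)>\alpha\}|\\
  &\le40\,\alpha^{-2}\|f_1\|_2^2+9^{-p}\sum_j3|I_j|.
\end{align*}
The last term is at most $\frac{12}{81}|E|\le\frac16|E|$.
\end{proof}

\begin{theorem}[$L^q$-estimate]\label{thm:Lq}
For $q\in(2,\infty)$ and $f\in\mc B$,
\[
  \|Nf\|_q\le27q\Bigl(\frac{3q}{q-2}\Bigr)^{1/q}\|f\|_q.
\]
\end{theorem}

\begin{proof}
For $R>0$ let $\Theta(R)=\int_0^Rq\lambda^{q-1}|\{Nf>\lambda\}|\dd\lambda$. This is finite by Proposition \ref{prop:weak}, because $q>2$. Take $\alpha=\lambda/(3q)$ in Proposition \ref{prop:goodlambda}, multiply by $q\lambda^{q-1}$ and integrate over $(0,R)$. The left-hand side becomes $(1+\frac1q)^{-q}\,\Theta((1+\frac1q)R)\ge\frac13\Theta(R)$. Hence
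\[
  \frac13\Theta(R)\le\frac16\Theta(R)+360q^3\int_0^\infty|f(t)|^2\int_0^{27q|f(t)|}\lambda^{q-3}\dd\lambda\dd t.
\]
It follows that $\Theta(R)\le\frac{3q}{q-2}(27q)^q\|f\|_q^q$, and we let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Divide $K$ by $\|S_K\|_p+\tau C_K$. Then \eqref{H1} and \eqref{H2} hold, since the ball $B=3I$ satisfies $I\subseteq\frac12B$. Condition \eqref{P} follows from Proposition \ref{prop:reduce}\ref{it:down} and Chebyshev's inequality. Now combine Theorem \ref{thm:Lq} with Proposition \ref{prop:reduce}\ref{it:up}.
\end{proof}

\begin{remark}
The constants in this section do not depend on $p$. The blow-up $(q-2)^{-1/2}$ as $q\downarrow2$ cannot be improved. To see this take $H=X=Y=\R$ and $K(s,t)=(s+t)^{-1/2}$, as in \cite{LV21}. Then $(Nf)^2=\int_0^\infty f(t)^2(\cdot+t)^{-1}\dd t$, so by Hilbert's inequality the norm of $N$ on $L^q$ is $(\pi/\sin(2\pi/q))^{1/2}$.
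\end{remark}

\section{Sparse domination for the square function}\label{sec:sparse}

In this section we make the assumptions of Theorem \ref{thm:weights}. For $r\in(1,\infty)$ and a weight $w$, put $\sigma=w^{1-r'}$ and $w(I)=\int_Iw$. The class $A_r(\R_+)$ is defined by the finiteness of
\[
  [w]_{A_r}:=\sup_I\frac{w(I)\,\sigma(I)^{r-1}}{|I|^r},
\]
where $I$ runs over the bounded intervals in $\R_+$. Let $M_w$ be the maximal operator over these intervals for the measure $w\dd t$, and let $M=M_1$. Any finite family of intervals has a subfamily with the same union and overlap at most $2$. As is classical, this makes $M_w$ of weak type $(1,1)$ with constant $2$, and hence bounded on $L^r(w)$ with a bound depending only on $r$.

Let $I$ be a dyadic interval with midpoint $c$, let $s,s'\in I$ and let $h\ge0$ be measurable. If $t\notin3I$ and $2^k|I|\le|t-c|<2^{k+1}|I|$, then $k\ge0$, and the Dini condition gives $\|K(c,t)-K(s,t)\|^2\le\omega(2^{-k-1})^2(2^k|I|)^{-1}$. Thus
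\[
  \int_{\R_+\setminus3I}\|K(c,t)-K(s,t)\|^2h(t)\dd t\le4\sum_{k\ge0}\omega(2^{-k-1})^2Mh(s')\le\frac{4C_\omega^2}{\log2}\,Mh(s').
\]
After dividing $K$ by $\|S_K\|_p+5\tau C_\omega$, which we may assume to be nonzero, the triangle inequality yields
\begin{equation}\label{eq:dini}
  \tau^2\int_{\R_+\setminus3I}\|K(s,t)-K(s',t)\|^2h(t)\dd t\le Mh(s'),\qquad s,s'\in I.
\end{equation}
The same holds with the two variables of $K$ interchanged. Taking $h=1$ we get \eqref{H1} and \eqref{H2}, and \eqref{P} holds as before. So Proposition \ref{prop:weak} is available.

\begin{proposition}[Sparse domination]\label{prop:sparse}
Let $f\in\mc B$ vanish outside a dyadic interval $Q_0$, and write $a_Q$ for the mean of $|f|^2$ over $3Q$. There are a family $\mc S$ of dyadic intervals and disjoint sets $F_Q\subseteq Q$ with $|F_Q|\ge\frac12|Q|$, $Q\in\mc S$, such that
\[
  (Nf)^2\lesssim\tau^2\sum_{Q\in\mc S}a_Q\ind_Q\qquad\text{a.e.\ on }Q_0.
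\]
\end{proposition}

\begin{proof}
Put $L=1008$. For a dyadic interval $Q$ let
\[
  E_Q=\bigl\{s\in Q:N(\ind_{3Q}f)(s)^2>La_Q\ \text{ or }\ M(\ind_{3Q}|f|^2)(s)>La_Q\bigr\}.
\]
The weak type bounds for $N$ and $M$ give $|E_Q|\le42|3Q|/L\le\frac18|Q|$. (If $a_Q=0$, then $E_Q$ is empty.) Apply Lemma \ref{lem:stop} to $\ind_{E_Q}$ at level $\frac14$, and call the resulting intervals the successors of $Q$. They meet $Q$ and have total length at most $\frac12|Q|$, so they are proper subintervals of $Q$. Let $F_Q$ be the complement of their union in $Q$.

A.e.\ point of $F_Q$ lies outside $E_Q$, and each successor $P$ contains a point $s'\notin E_Q$. Using \eqref{eq:compare} and \eqref{eq:dini} for $\ind_{3Q}f$ at this point, we obtain
\begin{equation}\label{eq:pieces}
  N(\ind_{3Q}f)^2\le La_Q\ \text{ a.e.\ on }F_Q,\qquad N(\ind_{3Q\setminus3P}f)^2\le4La_Q\ \text{ a.e.\ on }P.
\end{equation}

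Let $\mc S$ consist of $Q_0$, its successors, their successors, and so on. The sets $F_Q$ are disjoint. The $n$-th generation has total length at most $2^{-n}|Q_0|$. So for a.e.\ $s\in Q_0$ there is a finite chain of successors $Q_0\supset\dots\supset Q_m$ with $s\in F_{Q_m}$. The terms of
\[
  f=\ind_{3Q_m}f+\sum_{i<m}\ind_{3Q_i\setminus3Q_{i+1}}f
\]
are disjointly supported. Lemma \ref{lem:gamma}\ref{it:type} and \eqref{eq:pieces} now give $Nf(s)^2\le4L\tau^2\sum_{i\le m}a_{Q_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Let $r=q/2$, $[w]=[w]_{A_r}$ and $\kappa=\max\{r/r',r'/r\}$. Put $\beta=(1+\kappa)/r=\max\{1,\frac1{r-1}\}$. Take $f$, $Q_0$ and $\mc S$ as in Proposition \ref{prop:sparse}.

Fix $Q\in\mc S$ and write $I=3Q$, $F=F_Q$, $x=w(I)/w(F)\ge1$ and $y=\sigma(I)/\sigma(F)\ge1$. The $A_r$-condition and H\"older's inequality give
\[
  w(I)^{1/r}\sigma(I)^{1/r'}\le[w]^{1/r}|I|,\qquad|I|\le6|F|\le6\,w(F)^{1/r}\sigma(F)^{1/r'}.
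\]
Hence $x^{1/r'}y^{1/r}\le(x^{1/r}y^{1/r'})^\kappa\le6^\kappa[w]^{\kappa/r}$, and so
\[
  \frac{\sigma(I)w(I)}{|I|}\le[w]^{1/r}\sigma(I)^{1/r}w(I)^{1/r'}\le6^\kappa[w]^\beta\,\sigma(F)^{1/r}w(F)^{1/r'}.
\]
Let $u=|f|^2/\sigma$ and $0\le v\in L^{r'}(w)$. Since the $F_Q$ are disjoint, H\"older's inequality shows that
\begin{align*}
  \sum_{Q\in\mc S}a_Q\int_Qvw&\le\sum_{Q\in\mc S}\frac{\sigma(3Q)w(3Q)}{|3Q|}\,\inf_QM_\sigma u\,\inf_QM_wv\\
  &\le6^\kappa[w]^\beta\,\|M_\sigma u\|_{L^r(\sigma)}\|M_wv\|_{L^{r'}(w)}\\
  &\lesssim_r[w]^\beta\,\|f\|_{L^q(w)}^2\|v\|_{L^{r'}(w)}.
\end{align*}
By duality and Proposition \ref{prop:sparse}, $\|\ind_{Q_0}Nf\|_{L^q(w)}\lesssim_q\tau[w]^{\beta/2}\|f\|_{L^q(w)}$. Let $Q_0$ increase to $\R_+$ and apply Proposition \ref{prop:reduce}\ref{it:up}. Since $\beta/2=\max\{\frac12,\frac1{q-2}\}$, this is the asserted bound.
\end{proof}

\begin{thebibliography}{LNVW26}

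\bibitem[AM07]{AM07} E.~Acerbi and G.~Mingione. Gradient estimates for a class of parabolic systems. \emph{Duke Math. J.} 136:285--320, 2007.

\bibitem[BCP62]{BCP62} A.~Benedek, A.-P. Calder\'on and R.~Panzone. Convolution operators on Banach space valued functions. \emph{Proc. Nat. Acad. Sci. U.S.A.} 48:356--365, 1962.

\bibitem[BG70]{BG70} D.L. Burkholder and R.F. Gundy. Extrapolation and interpolation of quasi-linear operators on martingales. \emph{Acta Math.} 124:249--304, 1970.

\bibitem[CP98]{CP98} L.A. Caffarelli and I.~Peral. On $W^{1,p}$ estimates for elliptic equations in divergence form. \emph{Comm. Pure Appl. Math.} 51:1--21, 1998.

\bibitem[CZ52]{CZ52} A.-P. Calder\'on and A.~Zygmund. On the existence of certain singular integrals. \emph{Acta Math.} 88:85--139, 1952.

\bibitem[CF74]{CF74} R.R. Coifman and C.~Fefferman. Weighted norm inequalities for maximal functions and singular integrals. \emph{Studia Math.} 51:241--250, 1974.

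\bibitem[CMP12]{CMP12} D.~Cruz-Uribe, J.M. Martell and C.~P\'erez. Sharp weighted estimates for classical operators. \emph{Adv. Math.} 229:408--441, 2012.

\bibitem[DM99]{DM99} X.T. Duong and A.~McIntosh. Singular integral operators with non-smooth kernels on irregular domains. \emph{Rev. Mat. Iberoamericana} 15:233--265, 1999.

\bibitem[EV25]{EV25} F.~Evangelopoulos-Ntemiris and M.~Veraar. Discrete stochastic maximal regularity. arXiv:2505.22145, 2025.

\bibitem[Fe70]{Fe70} C.~Fefferman. Inequalities for strongly singular convolution operators. \emph{Acta Math.} 124:9--36, 1970.

\bibitem[GS19]{GS19} L.~Grafakos and C.B. Stockdale. A limited-range Calder\'on--Zygmund theorem. arXiv:1906.10782, 2019.

\bibitem[Ho60]{Ho60} L.~H\"ormander. Estimates for translation invariant operators in $L^p$ spaces. \emph{Acta Math.} 104:93--140, 1960.

\bibitem[Hy12]{Hy12} T.~Hyt\"onen. The sharp weighted bound for general Calder\'on--Zygmund operators. \emph{Ann. of Math.} 175:1473--1506, 2012.

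\bibitem[HNVW17]{HNVW17} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis. \emph{Analysis in Banach spaces. Volume II}. Springer, 2017.

\bibitem[JN61]{JN61} F.~John and L.~Nirenberg. On functions of bounded mean oscillation. \emph{Comm. Pure Appl. Math.} 14:415--426, 1961.

\bibitem[Kr99]{Kr99} N.V. Krylov. An analytic approach to SPDEs. In \emph{Stochastic partial differential equations: six perspectives}, pages 185--242. Amer. Math. Soc., 1999.

\bibitem[La17]{La17} M.T. Lacey. An elementary proof of the $A_2$ bound. \emph{Israel J. Math.} 217:181--195, 2017.

\bibitem[Le16]{Le16} A.K. Lerner. On pointwise estimates involving sparse operators. \emph{New York J. Math.} 22:341--349, 2016.

\bibitem[LO20]{LO20} A.K. Lerner and S.~Ombrosi. Some remarks on the pointwise sparse domination. \emph{J. Geom. Anal.} 30:1011--1027, 2020.

\bibitem[Lo21]{Lo21} E.~Lorist. On pointwise $\ell^r$-sparse domination in a space of homogeneous type. \emph{J. Geom. Anal.} 31:9366--9405, 2021.

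\bibitem[LNVW26]{LNVW26} E.~Lorist, J.~van Neerven, M.~Veraar and L.~Weis. Necessary conditions for deterministic and stochastic maximal regularity. arXiv:2608.20266, 2026.

\bibitem[LV21]{LV21} E.~Lorist and M.~Veraar. Singular stochastic integral operators. \emph{Anal. PDE} 14:1443--1507, 2021. arXiv:1902.10620.

\bibitem[Mo12]{Mo12} K.~Moen. Sharp weighted bounds without testing or extrapolation. \emph{Arch. Math.} 99:457--466, 2012.

\bibitem[NTV98]{NTV98} F.~Nazarov, S.~Treil and A.~Volberg. Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces. \emph{Internat. Math. Res. Notices} 1998(9):463--487, 1998.

\bibitem[NVW07]{NVW07} J.~van Neerven, M.~Veraar and L.~Weis. Stochastic integration in UMD Banach spaces. \emph{Ann. Probab.} 35:1438--1478, 2007.

\bibitem[NVW12]{NVW12} J.~van Neerven, M.~Veraar and L.~Weis. Stochastic maximal $L^p$-regularity. \emph{Ann. Probab.} 40:788--812, 2012.

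\bibitem[NVW15]{NVW15} J.~van Neerven, M.~Veraar and L.~Weis. Stochastic integration in Banach spaces -- a survey. In \emph{Stochastic analysis: a series of lectures}, pages 297--332. Birkh\"auser, 2015. arXiv:1304.7575.

\bibitem[St19]{St19} C.B. Stockdale. A different approach to endpoint weak-type estimates for Calder\'on--Zygmund operators. arXiv:1812.11392, 2019.

\end{thebibliography}

\end{document}
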